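\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\Bes}{\mathsf{BeS}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\limp}{\multimap}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\rk}{rk}

\title{The Integers Are a Complete Semantics for\\
Classical Multiplicative Linear Logic}
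\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear logic is usually explained by saying that a resource yields
$\phi\otimes\psi$ when it splits into one part yielding $\phi$ and another
yielding $\psi$. Phase semantics and base-extension semantics ($\Bes$) both
replace this explanation by a closure of it in order to obtain completeness.

We show that the multiplicative connectives need no closure, even when a
resource is a single number. Unit-free classical multiplicative linear logic is
complete for sets of integers, with tensor read as the sumset and negation as
the reflected complement. The intuitionistic logic of $\otimes$, $\limp$ and
$\with$ is complete for cofinite sets of natural numbers, which is a
commutative counterpart of Pentus's theorem on the Lambek calculus. It follows
that this logic is complete for a $\Bes$ given by introduction rules alone,
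once validity is closed under substitution. The multiplicative units are
captured by ideals of numerical semigroups. For the whole
multiplicative-additive language, validity over the integers is not recursively
axiomatisable.
\end{abstract}

\section{Introduction}

Proof-theoretic semantics starts from Gentzen's suggestion that a connective is
defined by its introduction rules. On this view, a compound sentence is
established when the premises of one of those rules are. Prawitz~\cite{Prawitz}
turned the suggestion into a definition of validity and conjectured that the
usual rules of inference are complete for it. For intuitionistic logic, natural
versions of the conjecture fail because of disjunction~\cite{PSS}.

In base-extension semantics ($\Bes$), completeness is recovered by changing the
clauses. Formulas are evaluated against \emph{bases} of atomic rules, and
Sandqvist~\cite{Sandqvist} explains disjunction through its \emph{elimination}
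rule. The same remedy has been applied to the tensor of intuitionistic linear
logic~\cite{GGP,Buzoku}. Barroso-Nascimento, Piotrovskaya and
Pimentel~\cite{BPP} extend it to classical multiplicative-additive linear logic
($\MALL$), where the clause becomes
\[
\Vdash^{\Gamma_\At}_\B\phi\otimes\psi
\quad\text{iff}\quad
\text{for all $\C\supseteq\B$ and $\Delta_\At$, }\
\phi,\psi\Vdash^{\Delta_\At}_\C\bot
\ \text{ implies }\ \Vdash^{\Gamma_\At,\Delta_\At}_\C\bot .
\]
Here $\Gamma_\At$ is a multiset of atomic resources. This is the biorthogonal
closure of Girard's phase semantics~\cite{Girard}, and
Piotrovskaya~\cite{Piotrovskaya} has since given translations between the two
semantics.

This paper asks whether the closure is needed. We describe below the three
issues that the question raises, and our answer to each.

\medskip\noindent
{\bf The question of splitting.}
The clause that comes from the introduction rule is
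\[
\Vdash^{\Gamma_\At}_\B\phi\otimes\psi
\quad\text{iff}\quad
\Gamma_\At=\Delta_\At,\Theta_\At\ \text{ for some $\Delta_\At,\Theta_\At$ with }\
\Vdash^{\Delta_\At}_\B\phi\ \text{ and }\ \Vdash^{\Theta_\At}_\B\psi .
\]
Gheorghiu, Gu and Pym~\cite{GGP} consider this clause and set it aside, because
it defeats the standard completeness proof: the single hypothesis
$\phi\otimes\psi$ proves a tensor but cannot be split. The recent general
framework of~\cite{BCP} avoids splitting for the same reason. We show that the
clause is nevertheless complete for the intuitionistic logic $\IL$ of
$\otimes,\limp,\with$, provided that a law is counted as valid only when all of
its substitution instances hold (Theorem~\ref{thm:int}). In this form,
Prawitz's conjecture is true for $\IL$.

\medskip\noindent
{\bf Counting resources.}
If there is one kind of resource, a multiset is a natural number. A proposition
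is then a set of numbers, and the connectives are
\[
X\otimes Y=X+Y,\qquad X\limp Y=\{x: x+X\subseteq Y\},\qquad X\with Y=X\cap Y .
\]
Numerical models of this kind go back to van Benthem~\cite{vB}. Over
$\mathbb R^k$ the first two operations are the dilation and erosion of
mathematical morphology, and Aiello and van Benthem~\cite{AvB} asked whether
linear logic is complete for them.

The closest results known to us are the following. Buszkowski~\cite{Buszkowski}
proved the Lambek calculus complete for subsets of semigroups built for the
purpose. Pentus~\cite{Pentus} proved it complete for subsets of \emph{free}
semigroups. Both theorems are non-commutative. For free commutative monoids,
Kanovich, Kuznetsov and Scedrov~\cite{KKS} prove completeness of the
tensor-free fragment $\limp,\with$, using infinitely many generators. We prove
completeness with tensor and with one generator (Theorem~\ref{thm:int}). It
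follows that $\IL$ is complete for a cancellative commutative monoid exactly
when the monoid is not a torsion group (Corollary~\ref{cor:monoids}). This
covers $\N^k$, $\Z^k$ and $\mathbb R^k$ for every $k\geq1$.

\medskip\noindent
{\bf Classical negation.}
If debts are allowed, resources are integers, and there is an evident negation:
$x$ yields $\neg\phi$ when $-x$ does not yield $\phi$. Models of this sort are
familiar from classical bunched logic~\cite{BC}. Our main result
(Theorem~\ref{thm:cl}) is that this one structure suffices:
\begin{quote}
\emph{A sequent built from $\otimes,\parr,\limp,\neg$ is provable in classical
linear logic if and only if it holds for all sets of integers.}
\end{quote}
In the language of phase semantics, the monoid is $\Z$, the pole is
$\Z\setminus\{0\}$, and every set is a fact. The choice of $\Z$ matters, since
the statement is false for $\mathbb Q$, for $\mathbb R$ and for the class of
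finite abelian groups.

\medskip
Sections~\ref{sec:logic} to~\ref{sec:sound} present the calculi and the
semantics, and prove soundness. Section~\ref{sec:comp} builds a finite
countermodel with exact splitting, transfers it to the natural numbers, and then
obtains a classical countermodel by interleaving even and odd integers.

\section{Multiplicative Linear Logic}\label{sec:logic}

We follow the notation of~\cite{BPP}. The letters $p,q,\dots$ range over a
countably infinite set $\At$ of atoms. We write $\Gamma,\Delta$ for finite
multisets of formulas and $\Gamma_\At,\Delta_\At$ for finite multisets of atoms.
Multisets may be empty.

The formulas of $\IL$ are built from atoms by $\otimes,\limp,\with$. Its rules
are
\begin{gather*}
\frac{}{\phi\vdash\phi}\,\text{Ax}\qquad
\frac{\Gamma\vdash\phi\quad\Delta\vdash\psi}
     {\Gamma,\Delta\vdash\phi\otimes\psi}\,{\otimes}\text{I}\qquad
\frac{\Gamma\vdash\phi\otimes\psi\quad\Delta,\phi,\psi\vdash\chi}
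     {\Gamma,\Delta\vdash\chi}\,{\otimes}\text{E}\\[1ex]
\frac{\Gamma,\phi\vdash\psi}{\Gamma\vdash\phi\limp\psi}\,{\limp}\text{I}\quad
\frac{\Gamma\vdash\phi\limp\psi\quad\Delta\vdash\phi}
     {\Gamma,\Delta\vdash\psi}\,{\limp}\text{E}\quad
\frac{\Gamma\vdash\phi\quad\Gamma\vdash\psi}
     {\Gamma\vdash\phi\with\psi}\,{\with}\text{I}\quad
\frac{\Gamma\vdash\phi_1\with\phi_2}{\Gamma\vdash\phi_i}\,{\with}\text{E}
\end{gather*}
The system $\IL_1$ adds the unit $1$ with its usual rules. Classical $\MALL$
further adds $\bot,\parr,\oplus,\top,0$ and \emph{reductio ad absurdum}, with
$\neg\phi$ abbreviating $\phi\limp\bot$~\cite{BPP,Girard}. An
\emph{$\MLL$-formula} uses only $\otimes,\parr,\limp,1,\bot$. It is
\emph{unit-free} if it is built from atoms by $\otimes,\parr,\limp,\neg$.

We need only standard facts about $\MALL$. It contains $\IL_1$, it is closed
under substitution and replacement of equivalents, and it proves the unit laws
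together with
\begin{gather*}
\neg\neg\phi\equiv\phi,\qquad \phi\with\phi\equiv\phi,\qquad
\neg1\equiv\bot,\qquad \phi\oplus\psi\equiv\neg(\neg\phi\with\neg\psi),\\
\phi\parr\psi\equiv\psi\parr\phi\equiv\neg(\neg\phi\otimes\neg\psi)
\equiv\neg\phi\limp\psi .
\end{gather*}

\section{Base-extension Semantics}\label{sec:bes}

We keep the bases of~\cite{BPP} and change the clauses for support.

\subsection{Atomic Derivability}

\begin{definition}[Base]
An \emph{atomic rule} has finitely many premises and one conclusion, each a
fixed sequent of the form $\Gamma_\At\vdash p$. A \emph{base} is a set of atomic
rules containing every instance of
\[
\frac{}{p\vdash p}\,\text{Ax}\qquad\qquad
\frac{\Gamma_\At\vdash p\qquad\Delta_\At,p\vdash q}
     {\Gamma_\At,\Delta_\At\vdash q}\,\text{Subs}
\]
We write $\Gamma_\At\vdash_\B p$ when the sequent is derivable by the rules of
$\B$. An \emph{extension} of $\B$ is a base $\C\supseteq\B$.
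\end{definition}

\subsection{Semantics}

Each clause for a connective now restates its introduction rule.

\begin{definition}[Canonical support]\label{def:support}
Support for $\IL$-formulas is defined as follows.
\begin{itemize}
\item[(At)] $\Vdash^{\Gamma_\At}_\B p$ iff $\Gamma_\At\vdash_\B p$.
\item[($\otimes$)] $\Vdash^{\Gamma_\At}_\B\phi\otimes\psi$ iff $\Gamma_\At$ can
be written as $\Delta_\At,\Theta_\At$ with $\Vdash^{\Delta_\At}_\B\phi$ and
$\Vdash^{\Theta_\At}_\B\psi$.
\item[($\limp$)] $\Vdash^{\Gamma_\At}_\B\phi\limp\psi$ iff
$\phi\Vdash^{\Gamma_\At}_\B\psi$.
\item[($\with$)] $\Vdash^{\Gamma_\At}_\B\phi\with\psi$ iff
$\Vdash^{\Gamma_\At}_\B\phi$ and $\Vdash^{\Gamma_\At}_\B\psi$.
\item[(Inf)] $\gamma_1,\dots,\gamma_k\Vdash^{\Gamma_\At}_\B\psi$ iff, whenever
$\C\supseteq\B$ and $\Vdash^{\Delta^i_\At}_\C\gamma_i$ for each $i$, we have
$\Vdash^{\Gamma_\At,\Delta^1_\At,\dots,\Delta^k_\At}_\C\psi$.
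\end{itemize}
\end{definition}

\begin{definition}[Validity]
We write $\Gamma\Vdash\phi$ if $\sigma\Gamma\Vdash^\varnothing_\B\sigma\phi$ for
every base $\B$ and every substitution $\sigma$ of $\IL$-formulas for atoms.
\end{definition}

The quantification over substitutions cannot be dropped, because an atomic
hypothesis is indivisible and an arbitrary hypothesis is not.

\begin{example}\label{ex:subst}
Every base satisfies
$p\limp(q\otimes q)\Vdash^\varnothing_\B q\otimes(p\limp q)$. Indeed, if
$\Gamma_\At$ supports the premise, then $\Gamma_\At,p$ splits into two multisets
deriving $q$. Deleting the extra $p$ from the part that contains it leaves a
support for $p\limp q$, by Subs. The sequent is not derivable, as we check at
the end of Section~\ref{sec:sound}.
\end{example}

Forgetting the bases leaves only the arithmetic of resources.

\begin{definition}[Sumset semantics]\label{def:sumset}
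Let $(M,+,0)$ be a commutative monoid. For $X,Y\subseteq M$ put
\[
X+Y=\{x+y:x\in X,\ y\in Y\},\qquad X\limp Y=\{x\in M:x+X\subseteq Y\}.
\]
A \emph{valuation} $V$ assigns a subset of $M$ to each atom. It extends to a map
$\sem{\cdot}$ on $\IL$-formulas by reading $\otimes,\limp,\with$ as
$+,\limp,\cap$.

If $M$ is a group, put $X^\perp=\{x:-x\notin X\}$ and
$X\parr Y=(X^\perp+Y^\perp)^\perp$. We then interpret all of $\MALL$, reading
$\oplus$ as $\cup$ and $1,\bot,\top,0$ as $\{0\},\{0\}^\perp,M,\varnothing$.

A sequent $\gamma_1,\dots,\gamma_k\vdash\phi$ \emph{holds under $V$} if
$\sem{\gamma_1}+\dots+\sem{\gamma_k}\subseteq\sem\phi$, the empty sum being
$\{0\}$. It \emph{holds in $M$} if it holds under every valuation.
\end{definition}

Thus $x\in X\parr Y$ iff every splitting $x=y+z$ has $y\in X$ or $z\in Y$.
Unfolding the definitions in a group gives $\sem{\neg\phi}=\sem\phi^\perp$ and
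\begin{equation}\label{eq:perp}
\begin{gathered}
X^{\perp\perp}=X,\qquad (X\cap Y)^\perp=X^\perp\cup Y^\perp,\\
(X\limp Y)^\perp=X+Y^\perp,\qquad (X+t)^\perp=X^\perp-t .
\end{gathered}
\end{equation}
A sequent $\gamma_1,\dots,\gamma_k\vdash\phi$ can always be replaced by
$\vdash\gamma_1\limp(\cdots\limp(\gamma_k\limp\phi))$, without affecting either
derivability or truth under a valuation.

A \emph{tail} is a subset of $\Z$ that is bounded below and contains all
sufficiently large integers. Tails are closed under $+$, $\cap$ and
$(\cdot)^\perp$, and hence under $\limp$ and $\parr$. Likewise, the cofinite
subsets of $\N$ are closed under $+$, $\cap$ and the operation $\limp$ of $\N$.

To treat the units, we allow some resources to be discarded.

\begin{definition}[Ideal semantics]
Let $S$ be a submonoid of an abelian group. An \emph{$S$-ideal} is a subset $X$
of the group with $X+S=X$. In the \emph{$S$-interpretation}, atoms denote
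$S$-ideals, $1$ denotes $S$ and $\bot$ denotes $S^\perp$. Everything else is as
in Definition~\ref{def:sumset}, which is the case $S=\{0\}$.
\end{definition}

\section{Soundness}\label{sec:sound}

Write $[\phi]_\B$ for the set of multisets that support $\phi$ in $\B$, and $+$
for multiset union.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $\C\supseteq\B$, then $[\phi]_\B\subseteq[\phi]_\C$.
\end{lemma}

\begin{proof}
By induction on $\phi$. Atomic derivations persist in extensions, the clause for
$\limp$ already ranges over all extensions, and the other two cases follow from
the induction hypothesis.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash_\IL\phi$, then $\Gamma\Vdash\phi$, and $\Gamma\vdash\phi$ holds
in every commutative monoid. If $\Gamma\vdash_\MALL\phi$, then
$\Gamma\vdash\phi$ holds in every $S$-interpretation, and in particular in every
abelian group.
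\end{theorem}

\begin{proof}
By (Inf), $\Gamma\Vdash^\varnothing_\B\phi$ holds for all $\B$ iff
$\sum_{\gamma\in\Gamma}[\gamma]_\B\subseteq[\phi]_\B$ for all $\B$. The clauses
give
\[
[\phi\otimes\psi]_\B=[\phi]_\B+[\psi]_\B,\quad
[\phi\with\psi]_\B=[\phi]_\B\cap[\psi]_\B,\quad
[\phi\limp\psi]_\B+[\phi]_\B\subseteq[\psi]_\B ,
\]
so every rule other than ${\limp}$I preserves these inclusions. For ${\limp}$I,
an element of $\sum_\gamma[\gamma]_\B$ lies in $\sum_\gamma[\gamma]_\C$ for each
$\C\supseteq\B$ by Lemma~\ref{lem:mono}, and we apply the premise at $\C$. Since
derivability is closed under substitution, $\Gamma\Vdash\phi$ follows. The
argument for monoids is the same without the bases.

For $\MALL$, regard the group as a phase space with pole $S^\perp$.
By~\eqref{eq:perp}, the orthogonal of $X$ is $X\limp S^\perp=(X+S)^\perp$. This
is an $S$-ideal, so the biorthogonal of $X$ is $X+S$. The facts are therefore the
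$S$-ideals. They are closed under sums and unions, so the phase interpretation
is the $S$-interpretation, and soundness of phase semantics~\cite{Girard}
applies.
\end{proof}

In particular, the sequent of Example~\ref{ex:subst} is not derivable, since it
fails in $\N$ for $V(p)=\{0,1,2\}$ and $V(q)=\{0,1\}$.

\section{Completeness}\label{sec:comp}

A countermodel must supply a splitting for every resource that yields a tensor.
New splittings create new resources, which call for further splittings, whereas
a natural number has only finitely many. We deal with this in two steps. First
we make addition partial, so that finitely many splittings suffice. Then we
simulate the partial addition by the total addition of $\N$.

\subsection{Finite Countermodels}

\begin{definition}[Finite frame]
A \emph{finite frame} is a finite subset $D$ of a free abelian group, with
$0\in D$, such that whenever a sum of elements of $D$ lies in $D$, so does each
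of its subsums. For $X,Y\subseteq D$ put
\[
X\otimes_DY=(X+Y)\cap D,\qquad
X\limp_DY=\{x\in D:(x+X)\cap D\subseteq Y\}.
\]
A valuation by subsets of $D$ extends to a map $\sem\cdot_D$ on $\IL$-formulas
by means of $\otimes_D,\limp_D,\cap$.
\end{definition}

Fix an $\IL$-formula $\phi$, and let $\Sigma$ be its set of subformulas. The
\emph{size} $|\alpha|$ of a formula is its number of occurrences of atoms and
connectives. We adjoin splittings freely, as in the constructions
of~\cite{Buszkowski,AM}, and then keep a bounded part, in the spirit
of~\cite{Lafont,OT}.

\begin{definition}[Tokens]
\emph{Tokens}, each having a \emph{type} in $\Sigma$ and a \emph{stage}, are
generated by the two clauses below. A \emph{marking} $\Delta$ is a finite
multiset of tokens. We write $|\Delta|$ for the total size of its types, and
$\Delta\vdash\alpha$ when its types derive $\alpha$ in $\IL$.
\begin{enumerate}
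\item For each $\alpha\in\Sigma$ there is an \emph{initial} token $g_\alpha$, of
type $\alpha$ and stage $0$.
\item Let $e=(\Delta,\alpha\otimes\beta)$, where $\Delta$ is a marking,
$\alpha\otimes\beta\in\Sigma$, $\Delta\vdash\alpha\otimes\beta$ and
$|\Delta|\geq|\alpha\otimes\beta|$. Then there are new tokens $l_e$ of type
$\alpha$ and $r_e$ of type $\beta$. Their stage is one more than the greatest
stage in $\Delta$.
\end{enumerate}
\end{definition}

Let $\Lambda$ be the free abelian group on the tokens $g_\alpha$ and $l_e$. Define
an additive map $\val$ from markings to $\Lambda$ by
\[
\val(g_\alpha)=g_\alpha,\qquad \val(l_e)=l_e,\qquad
\val(r_e)=\val(\Delta)-l_e\quad\text{for } e=(\Delta,\alpha\otimes\beta).
\]
Its image is a submonoid $M$ of $\Lambda$. We say that $y\in M$ \emph{divides}
$x\in M$ if $x-y\in M$.

A \emph{merge} replaces a pair $l_e,r_e$ inside a marking by the marking $\Delta$
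of $e$. It preserves the value and strictly increases the size. By ${\otimes}$E,
the new marking derives every formula that the old one did. A marking is
\emph{normal} if no merge applies to it.

\begin{lemma}\label{lem:nf}
Each $x\in M$ is the value of exactly one normal marking $\nf(x)$, and every
marking of value $x$ can be turned into $\nf(x)$ by merges. Moreover, $x$ has
finitely many divisors.
\end{lemma}

\begin{proof}
Give each initial token weight $1$, and give each of $l_e,r_e$ the total weight
of the marking of $e$, which is non-empty. A merge decreases the total weight,
so merging terminates.

Suppose that two distinct normal markings have the same value. Deleting their
common part, we may assume that they share no token. They cannot consist of
initial tokens only, since these are linearly independent. So choose $e$ such
that $l_e$ or $r_e$ occurs in one of them, with the greatest possible stage. The
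value of a token involves only its own basis element and basis elements of lower
stage. Hence the coefficient of $l_e$ in the value of either marking is the
number of copies of $l_e$ minus the number of copies of $r_e$. By normality one
of these numbers is zero, so the coefficient determines both. The two markings
therefore share $l_e$ or $r_e$, a contradiction.

Every marking of value $x$ is thus obtained from $\nf(x)$ by undoing at most
$|\nf(x)|$ merges. Each such step is determined by a submultiset and a formula
of $\Sigma$, so there are finitely many markings of value $x$. Every divisor of
$x$ is the value of a submultiset of one of them.
\end{proof}

For $x\in M$, put $s(x)=|\nf(x)|$, and write $x\vdash\alpha$ for
$\nf(x)\vdash\alpha$. Lemma~\ref{lem:nf} has the following consequences.
\begin{itemize}
\item[(M1)] $s(x+y)\geq s(x)+s(y)$, and $\nf(x),\nf(y)\vdash\alpha$ implies
$x+y\vdash\alpha$.
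\item[(M2)] $\nf(x+g_\alpha)=\nf(x),g_\alpha$, because the latter marking is
normal.
\end{itemize}
Let $g=\sum_{\alpha\in\Sigma}g_\alpha$. Let $\rk(x)$ be the least $k\in\N$ such
that $x$ divides $kg$, or $\infty$ if there is none. Then $\rk(x)\leq\rk(x+y)$
and $\rk(x+g_\alpha)\leq\rk(x)+1$. Hence the \emph{cost} $c(x)=s(x)+\rk(x)$
satisfies
\begin{itemize}
\item[(M3)] $c(x)+s(y)\leq c(x+y)$, and $c(x+g_\alpha)\leq c(x)+|\alpha|+1$.
\end{itemize}

Put $D=\{x\in M:c(x)\leq|\phi|\}$. This set contains $0$, since $c(0)=0$. It is
closed under divisors by (M3), and it is finite because its elements divide
$|\phi|\,g$. So $D$ is a finite frame. We give it the valuation
$\sem p_D=\{x\in D:x\vdash p\}$.

\begin{lemma}\label{lem:truth}
Let $\chi\in\Sigma$ and $x\in D$.
\begin{itemize}
\item[(a)] If $x\vdash\chi$ and $s(x)\geq|\chi|$, then $x\in\sem\chi_D$.
\item[(b)] If $x\in\sem\chi_D$ and $c(x)+|\chi|\leq|\phi|$, then $x\vdash\chi$.
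\end{itemize}
In particular, if $\nvdash_\IL\phi$, then $0\notin\sem\phi_D$.
\end{lemma}

\begin{proof}
We prove (a) and (b) together, by induction on $\chi$. Atoms are immediate, and
the case of $\with$ follows from ${\with}$E and ${\with}$I.
\begin{description}
\item[$\chi=\alpha\otimes\beta$.]
(a) The hypotheses say that $e=(\nf(x),\chi)$ generates tokens. Their values
$y=\val(l_e)$ and $z=\val(r_e)$ add up to $x$, so they lie in $D$. We have
$\nf(y)=l_e$ and $\nf(z)=r_e$. By (a) for $\alpha$ and $\beta$, we get
$y\in\sem\alpha_D$ and $z\in\sem\beta_D$.

(b) Write $x=y+z$ with $y\in\sem\alpha_D$ and $z\in\sem\beta_D$. By (M3),
$c(y)$ and $c(z)$ are at most $c(x)$. So (b) for $\alpha$ and $\beta$ gives
$y\vdash\alpha$ and $z\vdash\beta$. Now $x\vdash\chi$ by ${\otimes}$I and (M1).

\item[$\chi=\alpha\limp\beta$.]
(a) Let $y\in\sem\alpha_D$ with $x+y\in D$. Then
\[
c(y)+|\alpha|\leq c(y)+s(x)\leq c(x+y)\leq|\phi| ,
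\]
so $y\vdash\alpha$ by (b) for $\alpha$. By ${\limp}$E and (M1), we have
$x+y\vdash\beta$ and $s(x+y)\geq|\beta|$. Hence $x+y\in\sem\beta_D$ by (a) for
$\beta$.

(b) By (M3), $c(x+g_\alpha)+|\beta|\leq c(x)+|\chi|\leq|\phi|$. So $x+g_\alpha$
lies in $D$, and so does its divisor $g_\alpha$. By (a) for $\alpha$ we have
$g_\alpha\in\sem\alpha_D$, whence $x+g_\alpha\in\sem\beta_D$. By (b) for $\beta$,
$x+g_\alpha\vdash\beta$. Finally, (M2) and ${\limp}$I give $x\vdash\chi$.
\end{description}
The last claim is (b) for $x=0$ and $\chi=\phi$, since $\nf(0)$ is empty.
\end{proof}

\subsection{From Finite Frames to Numbers}

Let $D$ be any finite frame, and let $R\geq2$ be an integer. We shall represent
each subset of $D$ by a set of numbers that contains, in each residue class
modulo some $n$, everything above a threshold. The representation will preserve
each connective up to an error of $2n$ in the thresholds, whereas membership and
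non-membership will differ by $Rn$. For large $R$, a given formula cannot
accumulate enough error to confuse them.

A residue will have two coordinates. The first encodes $D$. The sums of at most
$R$ elements of $D$ form a finite subset of some $\Z^k$. For large $B$, the
homomorphism $(x_i)\mapsto\sum_i x_iB^i$ is injective on this subset, and it
remains so modulo a large power of two $m$. We identify $D$ with its image in
$\Z_m=\Z/m\Z$. The operations $\otimes_D$ and $\limp_D$ can then be computed in
$\Z_m$.

For $a\in\Z_m$, let $\ell(a)$ be the least number of elements of $D$ with sum
$a$, or $R$ if fewer than $R$ elements do not suffice. Then
$\ell(a+a')\leq\ell(a)+\ell(a')$. By injectivity and the subsum property of
frames,
\begin{equation}\label{eq:convex}
\text{if } \ell(a)+\ell(a')<R \text{ and } a+a'\in D,\text{ then } a,a'\in D .
\end{equation}

The second coordinate supplies resources that can be halved indefinitely. A
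related use of halving appears in de Groote's criterion for proof
nets~\cite{deGroote}. Let $m'=2^R-1$. In $\Z_{m'}$ we have $2^R=1$, so exponents
of $2$ are read modulo $R$, and every power $2^i$ equals $2^{i-1}+2^{i-1}$. For
$b\in\Z_{m'}$, let $\rho(b)$ be the least $k\geq1$ such that $b$ is a sum of $k$
powers of two. In a shortest such sum the exponents are distinct, since two
equal powers can be combined. Hence $\rho(b)$ is the number of ones in the binary
expansion of the representative of $b$ in $\{1,\dots,m'\}$. In particular,
$\rho(0)=R$.

Put $n=mm'$. As $m'$ is odd, we may identify $\Z_n$ with $\Z_m\times\Z_{m'}$.

\begin{definition}[Threshold]
For $X\subseteq D$, define $f_X\colon\Z_n\to\{0,\dots,R\}$ by
\[
f_X(a,b)=
\begin{cases}
\ell(a)&\text{if } a\notin D,\\
0&\text{if } a\in X \text{ and } b=0,\\
\rho(b)&\text{otherwise.}
\end{cases}
\]
\end{definition}

Note that $f_X(0,2^i)=1$ for all $X$ and $i$, and that $X\subseteq Y$ implies
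$f_Y\leq f_X$.

\begin{lemma}\label{lem:threshold}
Let $X,Y\subseteq D$.
\begin{itemize}
\item[(i)] $f_{X\cap Y}=\max(f_X,f_Y)$.
\item[(ii)] $f_{X\otimes_DY}(h+h')\leq f_X(h)+f_Y(h')+2$ for all $h,h'$.
\item[(iii)] Every $h$ is a sum $h_1+h_2$ with
$f_X(h_1)+f_Y(h_2)\leq f_{X\otimes_DY}(h)+1$.
\item[(iv)] For every $h$ there is $h'$ with
$f_{X\limp_DY}(h)+f_X(h')\leq f_Y(h+h')+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is immediate. Write $h=(a,b)$.

(ii) Write $h'=(a',b')$ and $u=f_X(h)+f_Y(h')$. Since $\ell\leq1$ on $D$, we have
$\ell(a)+\ell(a')\leq u+2$. This proves the claim if $a+a'\notin D$, and the claim
is trivial if $u+2\geq R$. Otherwise $a,a'\in D$ by~\eqref{eq:convex}, so $b+b'$
is a sum of $u$ powers of two. If $u>0$, the left-hand side is at most
$\rho(b+b')\leq u$. If $u=0$, then $a\in X$, $a'\in Y$ and $b=b'=0$, so the
left-hand side is $0$.

(iii) If $a\notin D$, take $h_1=(0,1)$ and $h_2=(a,b-1)$. If $a\in X\otimes_DY$
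and $b=0$, write $a=x+y$ with $x\in X$ and $y\in Y$, and take $(x,0)$ and
$(y,0)$. In the remaining case $f_{X\otimes_DY}(h)=\rho(b)$. Let $2^i$ be a term
of a shortest sum for $b$, and take $h_1=(0,2^{i-1})$ and $h_2=(a,b-2^{i-1})$.
Replacing $2^i$ by $2^{i-1}$ in that sum shows that
$f_Y(h_2)\leq\rho(b-2^{i-1})\leq\rho(b)$.

(iv) Put $Z=X\limp_DY$. If $a\notin D$, or if $a\in Z$ and $b=0$, take $h'=(0,1)$.

If $a\in D\setminus Z$ and $b=0$, choose $x\in X$ with $a+x\in D\setminus Y$, and
take $h'=(x,0)$. Then $f_X(h')=0$ and $f_Y(h+h')=R$.

Finally, let $a\in D$ and $b\neq0$, so that $f_Z(h)=\rho(b)$. We can take
$h'=(0,2^i)$ for any $i$ with $b+2^i\neq0$ and $\rho(b+2^i)\geq\rho(b)$. If at
least two of the $R$ binary digits of $b$ are zero, let $i$ be the position of one
of them. If only the digit in position $j$ is zero, then $b=-2^j$. Taking $i=j-1$
gives $b+2^i=-2^{j-1}$, which again has exactly one zero digit.
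\end{proof}

Write $\bar t$ for the residue of an integer $t$ modulo $n$, and put
\[
\widehat X=\{t\in\Z: t\geq n\,f_X(\bar t\,)\}.
\]
This is a cofinite subset of $\N$, and it is closed under adding $n$. For sets
$A,A'\subseteq\Z$ closed under adding $n$, write $A\approx_kA'$ if
$A+kn\subseteq A'$ and $A'+kn\subseteq A$. In the next two lemmas, $\limp$ may be
computed either in $\N$ or in $\Z$. The proofs are the same.

\begin{lemma}\label{lem:approx}
For $X,Y\subseteq D$ we have
\[
\widehat X\cap\widehat Y=\widehat{X\cap Y},\qquad
\widehat X+\widehat Y\approx_2\widehat{X\otimes_DY},\qquad
\widehat X\limp\widehat Y\approx_2\widehat{X\limp_DY}.
\]
\end{lemma}

\begin{proof}
We use the items of Lemma~\ref{lem:threshold}. The first claim is (i). For each
residue $h$, let $u_h$ be the least element of $\widehat X$ with that residue.
Then $u_h<n(f_X(h)+1)$.

Let $Z=X\otimes_DY$. By (ii), $\widehat X+\widehat Y+2n\subseteq\widehat Z$.
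Conversely, let $t\in\widehat Z$, and split $\bar t=h_1+h_2$ as in (iii). Then
\[
t+2n-u_{h_1}>n\bigl(f_Z(\bar t\,)+1-f_X(h_1)\bigr)\geq n\,f_Y(h_2),
\]
so $t+2n\in u_{h_1}+\widehat Y\subseteq\widehat X+\widehat Y$.

Now let $Z=X\limp_DY$. Since $Z\otimes_DX\subseteq Y$, item (ii) gives
$\widehat Z+\widehat X+2n\subseteq\widehat Y$. In other words,
$\widehat Z+2n\subseteq\widehat X\limp\widehat Y$. Conversely, let
$t\in\widehat X\limp\widehat Y$, and choose $h'$ for $\bar t$ as in (iv). As
$t+u_{h'}\in\widehat Y$, we get
\[
t+2n>n\bigl(f_Y(\bar t+h')+1-f_X(h')\bigr)\geq n\,f_Z(\bar t\,),
\]
so $t+2n\in\widehat Z$.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Suppose that $0\notin\sem\phi_D$ for some valuation in a finite frame $D$. Then
there is a valuation by cofinite subsets of $\N$ under which $0\notin\sem\phi$,
both in $\N$ and in $\Z$.
\end{lemma}

\begin{proof}
The operations $+,\cap,\limp$ preserve closure under adding $n$. If $\circ$ is any
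of them, then
\[
A\approx_kA'\ \text{ and }\ B\approx_lB'
\quad\text{imply}\quad A\circ B\approx_{k+l}A'\circ B' .
\]
This is clear for $+$ and $\cap$. For $\limp$, let $t\in A\limp B$ and $u\in A'$.
Then $u+kn\in A$, so $t+u+kn\in B$, and so $t+(k+l)n+u\in B'$. The other inclusion
is symmetric. Note also that $A\approx_kA'\approx_lA''$ implies
$A\approx_{k+l}A''$.

Take $R=2|\phi|+1$ and $V(p)=\widehat{\sem p_D}$. By these facts and
Lemma~\ref{lem:approx}, induction on $\psi$ gives
$\sem\psi\approx_{2|\psi|}\widehat{\sem\psi_D}$ for every $\IL$-formula $\psi$.
Put $Z=\sem\phi_D$. If $0\in\sem\phi$, then $2|\phi|n\in\widehat Z$, that is,
$f_Z(0,0)\leq2|\phi|$. But $0\in D\setminus Z$, so $f_Z(0,0)=\rho(0)=R$, a
contradiction.
\end{proof}

\subsection{Intuitionistic Completeness}

\begin{theorem}[Intuitionistic completeness]\label{thm:int}
For an $\IL$-sequent $\Gamma\vdash\phi$, the following are equivalent:
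\begin{itemize}
\item[(1)] $\Gamma\vdash_\IL\phi$;
\item[(2)] $\Gamma\Vdash\phi$;
\item[(3)] it holds in $\N$ under every valuation by cofinite sets;
\item[(4)] it holds in $\Z$ under every valuation by tails.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sound}, (1) implies the other statements. To see that each of
(3) and (4) implies (1), reduce to the case of empty $\Gamma$ and combine
Lemmas~\ref{lem:truth} and~\ref{lem:transfer}.

It remains to derive (3) from (2). Let $V$ be a valuation by cofinite sets, and
let $P$ be the set of atoms of the sequent. Choose distinct atoms $a,b\notin P$,
and write $a^k$ for the multiset of $k$ copies of $a$. Let $T$ consist of all
identities $q\vdash q$, together with
\[
a^k,b\vdash p\qquad(p\in P,\ k\in V(p)).
\]
Whenever Subs applies to two members of $T$, one of them is an identity. So $T$
is closed under Subs.

Let $\B$ consist of Ax, Subs, the members of $T$ as axioms, and all one-premise
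rules whose premise is outside $T$. Then $\B$ derives exactly $T$. An extension
of $\B$ either derives exactly $T$, in which case we call it \emph{proper}, or
derives every atomic sequent. In an improper extension every multiset supports
every formula, by induction on the formula. Improper extensions therefore impose
no condition in (Inf).

Put $\sigma p=b\limp p$ for $p\in P$. We claim that
\[
[\sigma\psi]_\C=\{a^k:k\in\sem\psi\}
\]
for every proper $\C\supseteq\B$ and every $\IL$-formula $\psi$ over $P$. In a
proper extension the only support of $b$ is $b$ itself. So $\Gamma_\At$ supports
$b\limp p$ iff $\Gamma_\At,b\vdash p$ belongs to $T$, which proves the atomic
case. The cases of $\otimes$ and $\with$ are immediate from the induction
hypothesis. For $\psi=\alpha\limp\beta$, the induction hypothesis shows that
$\Gamma_\At\in[\sigma\psi]_\C$ iff, for each $j\in\sem\alpha$, the multiset
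$\Gamma_\At,a^j$ equals $a^k$ for some $k\in\sem\beta$. Since $\sem\alpha$ is
cofinite, it is non-empty. So this condition holds exactly when $\Gamma_\At=a^i$
with $i\in\sem\psi$.

By (2), $\sum_{\gamma\in\Gamma}[\sigma\gamma]_\B\subseteq[\sigma\phi]_\B$. By the
claim, this says that $\Gamma\vdash\phi$ holds under $V$.
\end{proof}

\begin{corollary}\label{cor:monoids}
Let $M$ be a cancellative commutative monoid. The $\IL$-sequents that hold in $M$
are exactly the derivable ones if and only if $M$ is not a torsion group.
\end{corollary}

\begin{proof}
Embed $M$ in its group of differences. If $M$ is not a torsion group, it has an
element $x$ of infinite order. The submonoid $M'=M\cap\Z x$ contains $x$, so it
is $\N x$ or $\Z x$. For non-empty $X,Y\subseteq M'$, any $t\in M$ with
$t+X\subseteq Y$ lies in $M'$. In the countermodels of Theorem~\ref{thm:int},
every formula has a non-empty value. So formulas have the same values in $M$ as
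in $M'$, and completeness follows.

For the converse, let $M$ be a torsion group and put
$\theta=(p\limp q)\otimes(q\limp p)$. Suppose that $x\in\sem{p\limp q}$ and
$y\in\sem{q\limp p}$, and take $k\geq1$ with $k(x+y)=0$. Then
$x+(k-1)(x+y)\in\sem{p\limp q}$, and adding $y$ gives $0\in\sem\theta$. Thus
$\sem\theta$ is empty or contains $0$, and $\theta\vdash\theta\otimes\theta$ holds
in $M$. This sequent fails in $\Z$ for $V(p)=\N$ and $V(q)=\N\setminus\{1\}$,
where $\sem\theta=\N+2$. So it is not derivable, even in $\MALL$.
\end{proof}

\subsection{Classical Completeness}

A formula is in \emph{negation normal form} if it is built from literals $p$ and
$\neg p$ by $\otimes$ and $\parr$. Every unit-free $\MLL$-formula is provably
equivalent to such a formula, and by soundness the two have the same value in
$\Z$. The \emph{dual} $\overline\psi$ is obtained from $\psi$ by exchanging $p$
with $\neg p$ and $\otimes$ with $\parr$.

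To apply Theorem~\ref{thm:int}, we treat the refutation of an atom $p$ as a new
atom $p'$. Define $\IL$-formulas $\psi^+$, and $\psi^-=(\overline\psi)^+$, by
\begin{gather*}
p^+=p,\qquad(\neg p)^+=p',\qquad(\psi\otimes\chi)^+=\psi^+\otimes\chi^+,\\
(\psi\parr\chi)^+=(\psi^-\limp\chi^+)\with(\chi^-\limp\psi^+).
\end{gather*}
These are the clauses of the Chu construction~\cite{Barr}. We will pack the values
of $\psi^+$ and $\psi^-$ into a single set of integers, using the even numbers for
the first and the odd numbers for the second. The packing is modelled on the
duplication of numerical semigroups~\cite{DS}.

It reflects sets about the point $F/2$, for some odd $F$, instead of about $0$.
The next lemma measures the resulting shift. Fix $\phi$ in negation normal form,
and let $\Phi$ consist of its subformulas and their duals. Let $\delta(\psi)$ be
the number of occurrences of $\parr$ in $\psi$ minus the number of occurrences of
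$\neg$.

\begin{lemma}\label{lem:shift}
Let $F\in\Z$, and let sets $W_\psi\subseteq\Z$, for $\psi\in\Phi$, satisfy
\begin{equation}\label{eq:W}
W_{\overline\psi}=F+W_\psi^\perp,\qquad
W_{\psi\otimes\chi}=W_\psi+W_\chi\quad(\text{when }\psi\otimes\chi\in\Phi).
\end{equation}
Under the valuation $V(p)=W_p$, we have $\sem\psi=W_\psi+\delta(\psi)F$ for all
$\psi\in\Phi$.
\end{lemma}

\begin{proof}
By induction on $\psi$. Literals and tensors are immediate from~\eqref{eq:W}. For
$\psi\parr\chi$, the same equations give
\[
W_\psi^\perp+W_\chi^\perp
=W_{\overline\psi\otimes\overline\chi}-2F
=W_{\psi\parr\chi}^\perp-F .
\]
So $W_\psi\parr W_\chi=W_{\psi\parr\chi}+F$ by~\eqref{eq:perp}. It remains to note
that $(X+s)\parr(Y+t)=(X\parr Y)+s+t$, again by~\eqref{eq:perp}.
\end{proof}

\begin{theorem}[Classical completeness]\label{thm:cl}
A unit-free $\MLL$-sequent is derivable in $\MALL$ if and only if it holds in
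$\Z$. More precisely, for $\phi$ in negation normal form, the following are
equivalent:
\begin{itemize}
\item[(1)] $\vdash_\MALL\phi$;
\item[(2)] $0\in\sem\phi$ in $\Z$ under every valuation by tails;
\item[(3)] $\Vdash\phi^+$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion reduces to the second, since a sequent can be replaced by a
single formula in negation normal form. The implication from (1) to (2) is
soundness.

Assume (3). Then $\vdash_\IL\phi^+$ by Theorem~\ref{thm:int}. Substituting
$\neg p$ for each $p'$ turns every $\psi^+$ into a formula equivalent to $\psi$ in
$\MALL$. This follows by induction on the number of binary connectives, since both
conjuncts of $(\psi\parr\chi)^+$ become equivalent to $\psi\parr\chi$. So (1)
holds.

Finally, assume that (3) fails. We find $F$ and tails $W_\psi$ that
satisfy~\eqref{eq:W} and have $0\notin W_\phi+\delta(\phi)F$. By
Lemma~\ref{lem:shift}, this refutes (2).
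\begin{description}
\item[$\delta(\phi)<0$.] Take $F=-1$, and $W_\psi=\N$ for all $\psi$. This works
because $\N+\N=\N$ and $\N^\perp=\N+1$.

\item[$\delta(\phi)>0$.] Take $F=1$, and $W_\psi=W=\N\setminus\{1\}$ for all
$\psi$. This works because $W+W=W$ and $W^\perp=W-1$.

\item[$\delta(\phi)=0$.] By Theorem~\ref{thm:int}, there is a valuation by tails
under which $0\notin\sem{\phi^+}$ in $\Z$. Under it, put $P_\psi=\sem{\psi^+}$ and
$Q_\psi=\sem{\psi^-}$. These sets are tails, and so is each $Q_\psi^\perp$. We may
therefore choose an odd $F$ so large that
\begin{equation}\label{eq:large}
F+Q_\psi^\perp+Q_\chi^\perp\subseteq P_\psi+P_\chi
\qquad\text{for all }\psi,\chi\in\Phi .
\end{equation}
Writing $2\cdot X$ for $\{2x:x\in X\}$, define the tails
\[
W_\psi=2\cdot P_\psi\ \cup\ \bigl(F+2\cdot Q_\psi^\perp\bigr).
\]
We have $0\notin W_\phi$, because $0\notin P_\phi$ and $F$ is odd.

For the first equation of~\eqref{eq:W}, note that $t\in F+W_\psi^\perp$ iff
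$F-t\notin W_\psi$. For $t=2x$, this says that $-x\notin Q_\psi^\perp$, that is,
$x\in Q_\psi$. For $t=F+2x$, it says that $-x\notin P_\psi$, that is,
$x\in P_\psi^\perp$. As dualising exchanges $P$ and $Q$, these are the conditions
for $t\in W_{\overline\psi}$.

For the second equation, we compare even and odd parts. By~\eqref{eq:large}, the
even part of $W_\psi+W_\chi$ is
\[
2\cdot\bigl((P_\psi+P_\chi)\cup(F+Q_\psi^\perp+Q_\chi^\perp)\bigr)
=2\cdot P_{\psi\otimes\chi}.
\]
Since $Q_{\psi\otimes\chi}=(P_\psi\limp Q_\chi)\cap(P_\chi\limp Q_\psi)$, the
identities~\eqref{eq:perp} show that its odd part is
\[
F+2\cdot\bigl((P_\psi+Q_\chi^\perp)\cup(P_\chi+Q_\psi^\perp)\bigr)
=F+2\cdot Q_{\psi\otimes\chi}^\perp .
\]
Thus $W_\psi+W_\chi=W_{\psi\otimes\chi}$.\qedhere
\end{description}
\end{proof}

The units can now be added. Recall that a \emph{numerical semigroup} is a cofinite
submonoid of $\N$.

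\begin{corollary}\label{cor:units}
An $\MLL$-sequent is derivable in $\MALL$ if and only if it holds in the
$S$-interpretation over $\Z$, for every numerical semigroup $S$ and every
valuation by $S$-ideals that are tails. The same is true of $\IL_1$-sequents and
derivability in $\IL_1$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:sound}. For the other, let $\phi$ be an
underivable formula, and put $\varepsilon=q\limp q$ for a new atom $q$. Obtain
$\phi^\circ$ from $\phi$ by replacing $1$ by $\varepsilon$, $\bot$ by
$\neg\varepsilon$, and each atom $p$ by $p\otimes\varepsilon$. Substituting $1$
for $q$ makes $\phi^\circ$ equivalent to $\phi$, so $\phi^\circ$ is underivable.

By Theorem~\ref{thm:cl}, or by Theorem~\ref{thm:int} in the intuitionistic case,
some valuation $V$ by tails refutes $\phi^\circ$ in $\Z$. The set
$S=V(q)\limp V(q)$ is both a submonoid of $\Z$ and a tail, so it is a numerical
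semigroup. Under the valuation $p\mapsto V(p)+S$, the $S$-interpretation of
$\phi$ is $\sem{\phi^\circ}$, which does not contain $0$.
\end{proof}

Theorem~\ref{thm:int} also has a consequence for the clauses that do use a
closure. For them too, one kind of resource is enough.

\begin{corollary}\label{cor:mall}
A $\MALL$-formula without $\top$ and $0$ is derivable if and only if it is valid
in every phase model on the monoid $(\N,+)$ with a cofinite pole.
\end{corollary}

\begin{proof}
Regard $\bot$ as an atom of $\IL$, and translate as follows:
\begin{gather*}
p^*=\neg\neg p,\qquad\bot^*=\bot,\qquad1^*=\neg\bot,\qquad
(\phi\with\psi)^*=\phi^*\with\psi^*,\\
(\phi\otimes\psi)^*=\neg\neg(\phi^*\otimes\psi^*),\qquad
(\phi\limp\psi)^*=\neg(\phi^*\otimes\neg\psi^*),\\
(\phi\parr\psi)^*=\neg(\neg\phi^*\otimes\neg\psi^*),\qquad
(\phi\oplus\psi)^*=\neg(\neg\phi^*\with\neg\psi^*).
\end{gather*}
Under a valuation $V$ in $\N$, the set $\sem{\phi^*}$ is the phase interpretation
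of $\phi$ with pole $V(\bot)$, where $p$ denotes the biorthogonal of $V(p)$. If
$\phi$ is valid in the stated models, then $\vdash_\IL\phi^*$ by
Theorem~\ref{thm:int}. As $\phi^*\equiv\phi$ in $\MALL$, the formula $\phi$ is
derivable. The converse is soundness of phase semantics.
\end{proof}

\subsection{Limits of Completeness}

Unlike Theorem~\ref{thm:int}, the classical theorem does not transfer to
Euclidean spaces.

\begin{proposition}
Let $\theta=p\otimes\neg p$. The sequent $\theta\vdash\theta\otimes\theta$ holds
in $\mathbb Q^k$ and in $\mathbb R^k$, but it is not derivable in $\MALL$.
\end{proposition}

\begin{proof}
Put $X=V(p)$. By~\eqref{eq:perp}, $\sem\theta=(X\limp X)^\perp$, which is the
complement of the submonoid $-(X\limp X)$. So $x\in\sem\theta$ implies
$x/2\in\sem\theta$, and the sequent holds. It fails in $\Z$ for $V(p)=\N$, where
$\sem\theta=\N+1$.
\end{proof}

Reading both additives as set operations validates distributivity, which $\MALL$
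does not prove. No effective list of further axioms can repair this. The proof
below uses Robinson's definition of squaring by least common
multiples~\cite{Robinson}. See~\cite{JO} for related results on equations over
sets of integers.

\begin{proposition}\label{prop:nonre}
The set of $\MALL$-sequents that hold in $\Z$ is not recursively enumerable.
\end{proposition}

\begin{proof}
The formula $(\alpha\limp\beta)\with1$ denotes $\{0\}$ if
$\sem\alpha\subseteq\sem\beta$, and denotes $\varnothing$ otherwise. So the sequent
\[
(\alpha_1\limp\beta_1)\with1,\ \dots,\ (\alpha_k\limp\beta_k)\with1\ \vdash\ 0
\]
holds in $\Z$ iff no valuation satisfies all the inclusions
$\sem{\alpha_i}\subseteq\sem{\beta_i}$. We encode Diophantine equations by such
systems of inclusions.

The equation $H=\{0\}\cup H^\perp$ says that $H$ contains $0$, and exactly one of
$x$ and $-x$ for each $x\neq0$. Together with $H+H\subseteq H$, it forces $H=\N$
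or $H=-\N$. Since $x\mapsto-x$ is an automorphism, we may assume that $H=\N$.

The conditions $X+X'=\{0\}$ and $X\subseteq H^\perp$, for a new unknown $X'$, say
that $X=\{d\}$ with $d\geq1$. Such singletons add as numbers do, and $d=1$ iff
$H+X=H^\perp$. The conditions $Y\subseteq H$ and $Y=\{0\}\cup(Y+X)$ say that
$Y=d\N$. Finally, for $e\geq1$, we have $e=d^2+d$ iff $d\N\cap(d+1)\N=e\N$. This
expresses squaring, and hence multiplication, by $(x+y)^2=x^2+y^2+2xy$.

So each Diophantine equation effectively yields a sequent that holds in $\Z$ iff
the equation has no solution in positive integers. The set of such equations is
not recursively enumerable~\cite{Matiyasevich}.
\end{proof}

\section{Concluding Remarks}

The informal reading of the multiplicatives is an exact semantics. A tensor
divides a quantity into two, an implication is a quantity that completes any
payment of one kind to a payment of another, and negation is defined through
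debts. An unprovable unit-free sequent fails for particular sets of integers,
each of which differs from $\N$ in finitely many places.

For $\Bes$, the results separate two reasons for using elimination clauses. With
$\oplus$, the introduction clause validates distributivity, and so changes the
logic. With $\otimes$, the introduction clause obstructs the usual simulation
argument, but validates no new schematic law. Theorem~\ref{thm:cl} also gives an
account of classical multiplicative proof that makes no use of $\bot$. It needs
only independent proof and refutation conditions for atoms, together with
introduction clauses for the connectives.

The theorems can be read in the other direction as well, as axiomatisations of
ordinary mathematical structures. The inclusions between terms in $+$ and
$(\cdot)^\perp$ that hold for all sets of integers are exactly those provable in
linear logic, so they are decidable. The ideals of Corollary~\ref{cor:units}
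multiply, divide and intersect as the corresponding monomial fractional ideals of
the ring $\mathbb Q[t^s:s\in S]$ do. Hence $\IL_1$ axiomatises the inclusions
between products, quotients and intersections that hold for non-zero fractional
ideals of all integral domains.

Some questions are left open. The base in Theorem~\ref{thm:int} uses the
fixed-context rules of~\cite{BPP}, and we do not know whether the rules with
arbitrary contexts of~\cite{GGP} would suffice. We have allowed empty antecedents
throughout, as linear logic does, and have not treated the commutative Lambek
calculus with the non-emptiness restriction. Finally, it would be interesting to
know how much of the logic of the exponentials admits a semantics of the same
kind.

\end{document}
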